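\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{condition}{Condition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\p{{\mathbb P}}
\def\F{{\mathcal F}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{First recurrence times for interacting quantum spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the first recurrence time of the Heisenberg chain of $n$ spins with random bonds and fields is doubly exponential in $n$: with high probability, a random product state first comes back within distance $\eps$ of itself at time $(1/\eps)^{(1+O(1/n))2^n}$, for all $\eps\le\exp(-n^7)$. Thus the general upper bound of Kotowski and Oszmaniec is attained to leading order in the exponent, which settles their problem on local non-commuting Hamiltonians in this range of accuracies. Earlier doubly exponential lower bounds for generic local Hamiltonians concern only the average time between recurrences. The result extends to XXZ models and to boxes in any dimension, and, for much smaller $\eps$, to models with no conserved magnetisation. The proof combines a non-divergence estimate whose constant is linear in the number of frequencies with an arithmetic lower bound for the derivatives of the eigenvalues. Each magnetisation sector then rules out returns during one window of time, and these windows overlap.
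\end{abstract}


\maketitle

\section{Introduction}

A basic quantity attached to an isolated quantum system is the time it takes to come back to its initial state. Let $H$ be a Hermitian operator on $\C^D$ and let $\psi$ be a unit vector. The trace distance between the states at times $0$ and $t$ is
$$\varrho(t)=\big(1-|\langle\psi,e^{-itH}\psi\rangle|^2\big)^{1/2}.$$
Following \cite{KO26}, we define the \emph{exit time} and the \emph{first recurrence time} at accuracy $\eps$ by
$$t_{\rm exit}(\eps)=\inf\{t>0:\varrho(t)\ge\eps\},\qquad t_{\rm rec}(\eps)=\inf\{t>t_{\rm exit}(\eps):\varrho(t)\le\eps\}.$$
The motion is a linear flow on a torus, with the eigenvalues of $H$ as frequencies, so returns always occur \cite{BL57}. Kotowski and Oszmaniec \cite[Theorem 1]{KO26} proved that
\begin{equation}\label{eq:KO}
t_{\rm rec}(\eps)\le t_{\rm exit}(\eps)\,(2\pi/\eps+1)^{D-1}
\end{equation}
for every $H$ and $\psi$ (see also \cite{GS26}). For $n$ spins we have $D=2^n$, and the bound is doubly exponential in $n$.

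It has long been expected that interacting systems do take a doubly exponential time to return. The heuristic argument goes back at least to Peres \cite{Per82}, and the statement is part of the conjectural picture of quantum complexity in \cite{BS18}. Rigorous lower bounds are available in three settings. For a Hamiltonian with $D$ independent, uniformly distributed eigenvalues, \eqref{eq:KO} is essentially attained \cite[Theorem 3]{KO26}. For random circuits, where new randomness is supplied at every step, doubly exponential recurrence times were established in \cite{OKHH24}. For a fixed local Hamiltonian, one can estimate the \emph{average} time between returns over an infinite horizon. This was done under non-resonance assumptions in \cite{CV15,RPA23}, and recently without them, for almost every local Hamiltonian, by Lee, Pilatowsky-Cameo and Choi \cite[Corollary 4]{LPC26}.

An average over an infinite horizon puts no restriction on the first return, and the problem of finding tight recurrence bounds for local non-commuting Hamiltonians is posed in the last section of \cite{KO26}. The difficulty is that the $2^n$ frequencies depend on only polynomially many couplings.

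In this paper we solve the problem, at high accuracy, for a class of models whose simplest member is the disordered \emph{Heisenberg chain}
\begin{equation}\label{eq:heis}
H=\sum_{j=1}^{n-1}J_j\big(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\sigma^z_j\sigma^z_{j+1}\big)+\sum_{j=1}^nB_j\sigma^z_j .
\end{equation}
Neither weak coupling nor strong disorder is required. For instance, the $J_j$ may be uniform in $[0.99,1.01]$ and the $B_j$ uniform in $[-1,1]$.

\subsection{Random local Hamiltonians}
From now on $D=2^n$, and we work in $(\C^2)^{\otimes n}$ with its standard basis. Let $N_j=(1-\sigma_j^z)/2$, and let $S_j$ be the operator which swaps the spins $j$ and $j+1$, so that the bracket in \eqref{eq:heis} equals $2S_j-1$. For $0\le p\le n$, \emph{sector} $p$ is the eigenspace of $\sum_jN_j$ with eigenvalue $p$. Its dimension is $b_p=\binom np$.

\begin{definition}
A random Hamiltonian $H=H(x)=\sum_{a=1}^mx_aP_a$ is \emph{admissible} if
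\begin{enumerate}
\item[(A1)] $m\le5n^2$, and each $P_a$ is a Hermitian matrix with entries in $\Z[i]$ and $\|P_a\|\le n$;
\item[(A2)] the real span of $P_1,\dots,P_m$ and the identity contains $N_1,\dots,N_n$ and $S_1,\dots,S_{n-1}$;
\item[(A3)] the $x_a$ are independent, take values in $[-n,n]$, and have densities bounded by $n$.
\end{enumerate}
It is \emph{conserving} if, in addition, each $P_a$ leaves every sector invariant.
\end{definition}

\begin{remark}
The chain \eqref{eq:heis} is conserving. So are the Heisenberg and XXZ models with independent couplings and fields on any graph with a Hamiltonian path, such as a box in a cubic lattice of any dimension, or a complete graph. The model containing all one-site and two-site Pauli operators along the edges of such a graph is admissible, but not conserving.
\end{remark}

We will see that an admissible Hamiltonian almost surely has simple spectrum. An assumption on the initial state is also needed, since a superposition of a few eigenvectors returns quickly.

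\begin{definition}
A unit vector $\psi$ is \emph{spread} if $|\langle v,\psi\rangle|\ge8^{-n}$ for every unit eigenvector $v$ of $H$.
\end{definition}

\begin{remark}\label{rem:product}
If $H$ has simple spectrum, then a product $\psi=\psi_1\otimes\dots\otimes\psi_n$ of independent uniform unit vectors of $\C^2$ is spread with probability at least $1-2^{-n}$. Indeed, fix a unit vector $v$ and contract it with $\psi_1,\psi_2,\dots$ in turn. Step $j$ multiplies the squared norm by $\langle\psi_j,\rho\psi_j\rangle$, where $\rho$ is a density matrix determined by the earlier steps. By convexity, the conditional expectation of $\langle\psi_j,\rho\psi_j\rangle^{-1/2}$ is at most $\int_0^1u^{-1/2}\,du=2$. Hence $\E|\langle v,\psi\rangle|^{-1}\le2^n$ and $\p(|\langle v,\psi\rangle|<8^{-n})\le4^{-n}$. Now sum over an eigenbasis.
\end{remark}

\subsection{Main results}
Throughout, $n\ge n_0$, where $n_0$ is a sufficiently large absolute constant. All implied constants are absolute.

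\begin{theorem}\label{thm:main}
Let $H$ be admissible and conserving. With probability at least $1-e^{-n/4}$, for every spread state $\psi$ and every $0<\eps\le\exp(-n^7)$,
\begin{equation}\label{eq:main}
(1/\eps)^{(1-1/n)2^n}\le t_{\rm rec}(\eps)\le(1/\eps)^{(1+1/n)2^n}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:general}
Let $H$ be admissible. With probability at least $1-e^{-n/4}$, the following hold for every spread state $\psi$.
\begin{enumerate}
\item[(a)] If $0<\eps\le\exp(-n^72^n)$, then \eqref{eq:main} holds.
\item[(b)] If $0<\eps\le\exp(-n^7)$, then $\varrho(t)>\eps$ whenever $\exp(240n^62^n)\le t\le(1/\eps)^{(1-1/n)2^n}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The doubly exponential time in Theorem~\ref{thm:main} is an effect of the interaction, and does not follow from the smallness of $\eps$ alone. If the terms $\sigma^z_j\sigma^z_{j+1}$ are removed from \eqref{eq:heis}, one gets free fermions, whose energies are the subset sums of $n$ numbers, up to a constant. By Dirichlet's theorem, every state is then within $\eps$ of itself at some time in $[1,(2\pi n/\eps+1)^n]$. For $\eps=\exp(-n^7)$ this time is $\exp(O(n^8))$, whereas Theorem~\ref{thm:main} gives $\exp((1+o(1))n^72^n)$.
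\end{remark}

\begin{remark}
We do not obtain a bound for $\eps$ independent of $n$, and that case remains open. The exponent $7$ has not been optimised, but the method loses a factor $\exp(n^{O(1)})$ for each frequency, and $1/\eps$ has to exceed this loss. The conservation law is needed only to exclude returns before the window in Theorem~\ref{thm:general}(b).
\end{remark}

\subsection{Comments on history and strategy}
A return at time $t$ means that $t/2\pi$ times the vector of energy differences is close to an integer vector. As the couplings vary, the vector of differences traces out a manifold of very large codimension, so we are dealing with Diophantine approximation on manifolds. For a fixed manifold and $\eps\to0$, the approximation exponent is given by the theorem of Kleinbock and Margulis \cite{KM98}, and for a.e.\ point the good approximations eventually lie in a fixed rational subspace by the work of Breuillard and de Saxc\'e \cite{BdS21}. We need a statement which is uniform in the dimension. In Section~\ref{sec:tori} we prove one, using the flags of \cite{KM98}, the weights depending on the rank from \cite{Kle08}, and an exceptional subspace in the spirit of \cite{BdS21}. We work with dyadic cubes, which are nested like the ultrametric balls of \cite{KT07}, and so avoid a covering constant raised to the power $2^n$.

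To apply this we must know that the eigenvalues are quantitatively linearly independent as functions of the couplings. The known genericity results, such as simplicity of the spectrum \cite{KLW15} and absence of resonances \cite{LPC26}, show that certain polynomials in the couplings are not identically zero. We also use such a polynomial, but its degree matters. In Section~\ref{sec:eigen} we show that derivatives of order at most $n^2$ already detect the independence of almost all of the $2^n$ eigenvalues, where a general Wronskian argument would need order about $2^n$. This gives an integer polynomial of controlled degree, which is unlikely to be very small.

For an invariant subspace of dimension $b$, the resulting lower bound is $\exp(-n^{O(1)}b)$. It excludes returns between the times $\exp(n^{O(1)}b)$ and $\eps^{-b/3}$, but says nothing about earlier times. This is where the sectors enter. Their dimensions increase from $n$ to about $2^n/\sqrt n$ by factors of at most $n$, so each of them deals with the times that are too short for the next. This is carried out in Section~\ref{sec:application}.

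\section{Returns of linear flows on large tori}\label{sec:tori}

The result of this section does not involve quantum mechanics. We write $|\cdot|$ for the Euclidean norm on $\R^k$ and its exterior powers, and also for Lebesgue measure. Cubes are closed and parallel to the axes. The \emph{dyadic subcubes} of $Q$ are $Q$ itself and the cubes obtained from it by repeated bisection of all sides.

\begin{theorem}\label{thm:tori}
Let $Q\subset\R^m$ be a cube and let $f:Q\to\R^k$ be continuous, with $|f|\le K$. Let $\kappa>0$ and $\theta,\beta\in(0,1)$. Assume that for every unit vector $c\in\R^k$ we have $\sup_Q|c\cdot f|\ge\kappa$ and, for every dyadic subcube $Q'$,
\begin{equation}\label{eq:good}
\Big|\Big\{x\in Q':|c\cdot f(x)|<\theta\sup_{Q'}|c\cdot f|\Big\}\Big|\le\beta|Q'|.
\end{equation}
Let $\eta>0$. Then, for all $x\in Q$ outside a set of measure at most $(k+2)2^m\beta|Q|$,
$$\dist(tf(x),\Z^k)>\eta\quad\text{whenever}\quad\frac{\eta}{\theta\kappa}<t\le T:=\frac\eta K\Big(\frac{\theta}{3\eta}\Big)^k.$$
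\end{theorem}

\begin{proof}
Put $s=3\eta/\theta$ and $\tau=\eta/T=Ks^k$. We may assume that $s\le1$, as otherwise the range of $t$ is empty. For a rational subspace $V\subset\R^k$, let $w_V$ be the exterior product of a basis of $V\cap\Z^k$, with $w_{\{0\}}=1$, and set
$$\phi_V(x)=s^{-\dim V}\max\big\{|w_V\wedge f(x)|,\ \tau|w_V|\big\}.$$
Suppose that $z\in\Z^k\setminus V$ satisfies $z=tf(x)+e$, with $0<t\le T$ and $|e|\le\eta$. Then
$$|w_V\wedge z\wedge f(x)|\le\eta|w_V\wedge f(x)|\quad\text{and}\quad\tau|w_V\wedge z|\le\eta|w_V\wedge f(x)|+\eta\tau|w_V|.$$
Since $w_V\wedge z$ is a non-zero integer multiple of $w_{V+\R z}$, it follows that
\begin{equation}\label{eq:drop}
\phi_{V+\R z}(x)\le\frac{2\eta}s\,\phi_V(x)=\frac{2\theta}3\,\phi_V(x).
\end{equation}

The $w_V$ are integer vectors, so $\sup_Q\phi_V$ attains its minimum $\mu>0$ at some subspace $V_0$. As $\phi_{\{0\}}\le K=\phi_{\R^k}$, we can take $V_0\ne\R^k$. We also note that, for every dyadic subcube $Q'$,
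\begin{equation}\label{eq:goodphi}
\sup_{Q'}\phi_V\ge\mu\quad\text{implies}\quad|\{x\in Q':\phi_V(x)<\theta\mu\}|\le\beta|Q'|.
\end{equation}
Indeed, $\phi_V$ is the maximum of a constant and $|\Lambda f|$ for a linear map $\Lambda$. If the constant is at least $\mu$, the set is empty. Otherwise there is a unit vector $u$ with $\sup_{Q'}|u\cdot\Lambda f|\ge\mu$, and we apply \eqref{eq:good} to $u\cdot\Lambda f$.

We now attach to each dyadic subcube $Q'$ a chain $\F(Q')$ of rational subspaces, totally ordered by inclusion, which is maximal among the chains contained in $\{V:\sup_{Q'}\phi_V\le\mu\}$. We choose $\F(Q)$ to contain $V_0$, and each subsequent chain to contain that of the parent cube. Call $V\in\F(Q')$ \emph{new at} $Q'$ if $Q'=Q$ or if $V$ is not in the chain of the parent. In the first case $\sup_Q\phi_V\ge\mu$ by the choice of $\mu$. In the second, the supremum of $\phi_V$ over the parent exceeds $\mu$, by maximality of the parent's chain. In both cases \eqref{eq:goodphi} gives
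$$|\{x\in Q':\phi_V(x)<\theta\mu\}|\le2^m\beta|Q'|.$$
We discard all these sets, together with the boundaries of the dyadic subcubes. A chain has at most $k+1$ members, so the sum of $|Q'|$ over all pairs $(Q',V)$ with $V$ new at $Q'$ is at most $(k+1)|Q|$. Hence the discarded measure is at most $(k+1)2^m\beta|Q|$.

Let $x$ be a remaining point and let $\F(x)$ be the union of the chains $\F(Q')$ over the cubes $Q'\ni x$. Every $V\in\F(x)$ satisfies $\theta\mu\le\phi_V(x)\le\mu$. If a rational subspace $V\notin\F(x)$ is comparable with all members of $\F(x)$, then $\sup_{Q'}\phi_V>\mu$ for all $Q'\ni x$ by maximality, and so $\phi_V(x)\ge\mu$ by continuity.

Suppose that $|tf(x)-z|\le\eta$, with $z\in\Z^k$ and $0<t\le T$. If $z\notin V_0$, let $V$ be the largest member of $\F(x)$ not containing $z$. Then $V+\R z$ is comparable with all members of $\F(x)$, so $\phi_{V+\R z}(x)\ge\theta\mu\ge\theta\phi_V(x)$. This contradicts \eqref{eq:drop}, and therefore $z\in V_0$.

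Finally, fix a unit vector $c$ orthogonal to $V_0$. After discarding a further set of measure at most $\beta|Q|$ we have $|c\cdot f(x)|\ge\theta\kappa$. Hence $t\theta\kappa\le|c\cdot(tf(x)-z)|\le\eta$, as required.
\end{proof}

\section{Application of non-divergence to spin systems}\label{sec:application}

Let $H$ be admissible, and put $d=n^2$ and $R=5n^4$. By (A1), $\sum_a\|P_a\|\le R$, and $\|H(x)\|\le R$ on $[-n,n]^m$. By a \emph{block} we mean one of the following matrices $M(x)$, each of which comes with its size $b$ and an integer $r$:
\begin{itemize}
\item $M=H$, with $b=D$ and $r=D-n-1$;
\item if $H$ is conserving, its restriction to sector $p$, where $1\le p\le n/2$, with $b=b_p$ and $r=b_p-1$.
\end{itemize}
Note that $n\le b\le D$. We denote the eigenvalues of $M(x)$ by $E_1(x)\le\dots\le E_b(x)$, and write $E_I=(E_i)_{i\in I}$.

\begin{condition}[$\mathrm{ND}(k,X)$]
We say that $\mathrm{ND}(k,X)$ holds at $x_0\in[-n,n]^m$ if there is a set $I$ of $k$ indices with the following property. Whenever $|x-x_0|_\infty\le e^{-X}$, the eigenvalues $E_i(x)$, $i\in I$, are simple, and for every unit vector $c\in\R^I$,
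$$\max_{|\alpha|\le d}|c\cdot\partial^\alpha E_I(x)|\ge e^{-X}\quad\text{and}\quad\max_{|\alpha|\le d+1}|c\cdot\partial^\alpha E_I(x)|\le e^X.$$
\end{condition}

The next theorem is proved in Section~\ref{sec:eigen}.

\begin{theorem}\label{thm:ND}
The spectrum of $H$ is almost surely simple. For every block and every $2\le k\le r$, condition $\mathrm{ND}(k,X)$ holds at the random point $x$ with probability at least $1-ne^{-n/2}$, where
$$X=\frac{20n^3br}{r-k+1}.$$
\end{theorem}

We will use two classical inequalities for a real polynomial $P$ of degree at most $d$ on a cube $Q'\subset\R^m$ of side $\ell$. The first is Markov's inequality, $\sup_{Q'}|\partial_aP|\le(2d^2/\ell)\sup_{Q'}|P|$. The second is the Remez inequality of Brudnyi and Ganzburg \cite{BG73}: for every $\omega\subset Q'$ of positive measure,
\begin{equation}\label{eq:remez}
\sup_{Q'}|P|\le\big(4m|Q'|/|\omega|\big)^d\sup_\omega|P|.
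\end{equation}

\begin{proposition}\label{prop:window}
Fix a block and $2\le k\le r$. With probability at least $1-2ne^{-n/2}$, for every integer $L\ge n^7$ and every spread state, we have $\varrho(t)>e^{-L}$ whenever
\begin{equation}\label{eq:window}
\frac{80n^5br}{r-k+1}-\frac L2\le\log t\le(1-n^{-2})(k-4)L.
\end{equation}
\end{proposition}

\begin{proof}
Fix $L$, and suppose that $\varrho(t)\le e^{-L}$ for a spread state $\psi$. For a suitable real $\vartheta$,
$$\|e^{i\vartheta}e^{-itH}\psi-\psi\|^2=2-2|\langle\psi,e^{-itH}\psi\rangle|\le2e^{-2L}.$$
Hence $|e^{i(\vartheta-tE)}-1|\le\sqrt2\,8^ne^{-L}$ for every eigenvalue $E$ of $H$. Since $|e^{2\pi iu}-1|\ge4\dist(u,\Z)$, we obtain
\begin{equation}\label{eq:resonance}
\dist\big(t(E_i-E_j)/2\pi,\Z\big)\le8^ne^{-L}\quad\text{for all }i,j.
\end{equation}

Let $X$ be as in Theorem~\ref{thm:ND}, so that $X\ge n^4$, and put
$$\eta=12^ne^{-L},\qquad\theta=e^{-L/(4d)},\qquad\delta=\theta e^{-3X}.$$
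Tile $\R^m$ by cubes of side $\delta$. For each cube $Q$ containing a point at which $\mathrm{ND}(k,X)$ holds, choose one such point, a corresponding set $I$, and $i_0\in I$. The bounds of the condition are valid on all of $Q$. Define $f:Q\to\R^{k-1}$ by
$$f=\frac1{2\pi}(E_i-E_{i_0})_{i\in I\setminus\{i_0\}}.$$
Then $|f|\le K:=e^n$. As $\sqrt k\,8^n\le12^n$, \eqref{eq:resonance} implies that $\dist(tf(x),\Z^{k-1})\le\eta$.

We check the hypotheses of Theorem~\ref{thm:tori}. Let $u=c\cdot E_I$ with $|c|=1$, let $Q'$ be a dyadic subcube of side $\ell\le\delta$, and let $P$ be the Taylor polynomial of $u$ of degree $d$ at the centre of $Q'$. By Markov's inequality and Taylor's theorem,
$$\sup_{Q'}|P|\ge e^{-X}\Big(\frac\ell{2d^2}\Big)^d,\qquad\sup_{Q'}|u-P|\le e^X(m\ell)^{d+1}\le\theta\sup_{Q'}|P|.$$
In the last step we used $m^{d+1}(2d^2)^d=e^{O(n^2\log n)}\le e^X$. It follows that $|P|\le3\theta\sup_{Q'}|P|$ wherever $|u|<\theta\sup_{Q'}|u|$. By \eqref{eq:remez}, the proportion of such points in $Q'$ is at most
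$$4m(3\theta)^{1/d}\le\beta:=12m\,e^{-L/(4n^4)}.$$
For a unit vector $c'\in\R^{k-1}$, the function $2\pi c'\cdot f$ equals $c\cdot E_I$ for some $c$ with $|c|\ge1$. So \eqref{eq:good} holds, and taking $Q'=Q$ above we see that
$$\sup_Q|c'\cdot f|\ge\frac{1-\theta}{2\pi}\,e^{-X}\Big(\frac\delta{2d^2}\Big)^d\ge\kappa:=\delta^de^{-2X}=e^{-L/4-(3d+2)X}.$$

The ends of the range in Theorem~\ref{thm:tori}, applied with $k-1$ frequencies, satisfy
\begin{align*}
\log\frac\eta{\theta\kappa}&=n\log12-\frac{3L}4+\frac L{4d}+(3d+2)X<4dX-\frac L2,\\
\log T&\ge-L-n+(k-1)\Big(L-\frac L{4d}-\log(3\cdot12^n)\Big)\ge(1-n^{-2})(k-4)L.
\end{align*}
Thus that range contains \eqref{eq:window}.

The cubes under consideration have total volume at most $(3n)^m$, and the density of $x$ is at most $n^m$. So the probability that $x$ belongs to one of their exceptional sets is at most
$$(3n^2)^m(k+1)2^m\beta\le\exp\big(O(n^2\log n)-L/(4n^4)\big).$$
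The sum over all $L\ge n^7$ is less than $e^{-n}$. Adding the probability that $\mathrm{ND}(k,X)$ fails at $x$, an event which does not depend on $L$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:general}]
We use Proposition~\ref{prop:window} for at most $n/2+1$ blocks, so the total probability of failure is less than $e^{-n/4}$. Given $\eps\le\exp(-n^7)$, let $L=\lfloor\log(1/\eps)\rfloor$.

For the block $M=H$ take $k=\lceil(1-\frac1{2n})D\rceil$. Then $r-k+1\ge D/(3n)$ and $(1-n^{-2})(k-4)L\ge(1-1/n)D(L+1)$. Hence $\varrho(t)>\eps$ whenever $\log t$ belongs to
$$\mathcal I_*=\big[240n^6D-L/2,\ (1-1/n)D\log(1/\eps)\big].$$
This proves Theorem~\ref{thm:general}(b).

If $H$ is conserving, take $k=\lfloor b_p/2\rfloor$ in sector $p$. Then $\varrho(t)>\eps$ whenever $\log t$ belongs to
$$\mathcal I_p=\big[160n^5b_p-L/2,\ b_pL/3\big],\qquad1\le p\le n/2.$$
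Since $b_{p+1}\le nb_p$ and $L\ge n^7$, the interval $\mathcal I_{p+1}$ starts before $\mathcal I_p$ ends. Since $b_{\lfloor n/2\rfloor}\ge D/(2\sqrt n)$, the interval $\mathcal I_*$ starts before $\mathcal I_{\lfloor n/2\rfloor}$ ends. Moreover, $\mathcal I_1$ starts at $160n^6-L/2<-\log R$. Therefore
\begin{equation}\label{eq:noreturn}
\varrho(t)>\eps\quad\text{for all }1/R\le t\le(1/\eps)^{(1-1/n)D}.
\end{equation}
In the setting of Theorem~\ref{thm:general}(a) we have $L\ge n^7D$, so $\mathcal I_*$ itself starts before $-\log R$, and \eqref{eq:noreturn} holds again.

If $v_i$ are the unit eigenvectors of $H$ and $E_i$ its eigenvalues, then
$$1-\varrho(t)^2=\sum_{i,j}|\langle v_i,\psi\rangle|^2|\langle v_j,\psi\rangle|^2\cos\big(t(E_i-E_j)\big).$$
As $|E_i-E_j|\le2R$, the function $\varrho$ is strictly increasing on $[0,1/R]$. Together with \eqref{eq:noreturn}, this shows that $t_{\rm exit}(\eps)<1/R$ and gives the lower bound in \eqref{eq:main}.

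For the upper bound, let $N=\lceil2\pi/\eps\rceil$. Dirichlet's theorem provides an integer $1\le q\le N^{D-1}$ such that $\dist(q(E_i-E_1)/2\pi,\Z)\le1/N$ for all $i$. Then $\varrho(q)\le\eps$ and $q>t_{\rm exit}(\eps)$, so $t_{\rm rec}(\eps)\le N^{D-1}\le(1/\eps)^{(1+1/n)D}$.
\end{proof}

\section{Analysis of the eigenvalues}\label{sec:eigen}

It remains to prove Theorem~\ref{thm:ND}. We first find one value of the couplings at which the derivatives of the eigenvalues have large rank. We then use the integrality of the $P_a$ to pass from this one point to a quantitative statement at most points.

\subsection{Derivatives of low order}
For a real analytic map $F$ with values in a Euclidean space, let $\mathcal J_e(F,z)$ be the span of the vectors $\partial^\alpha F(z)$ with $|\alpha|\le e$. This space is not affected by an analytic change of coordinates, or by multiplying $F$ by a non-vanishing analytic function. Its dimension is lower semicontinuous in $z$. The next lemma is the classical fact behind generalised Wronskians.

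\begin{lemma}\label{lem:growth}
Let $F$ be analytic on a connected open set $U$, and let $r_e=\max_U\dim\mathcal J_e(F,\cdot)$. If $r_e$ is less than the dimension of the span of $F(U)$, then $r_{e+1}>r_e$.
\end{lemma}

\begin{proof}
Suppose that $r_{e+1}=r_e$. Near a point where $r_e$ is attained, the spaces $\mathcal J_e(F,z)$ have an analytic frame whose derivatives lie in $\mathcal J_{e+1}(F,z)=\mathcal J_e(F,z)$. So they do not depend on $z$. Thus $F$ takes its values in a fixed space of dimension $r_e$ near that point, and hence on all of $U$.
\end{proof}

Consider the chain in the form
$$H^{(n)}(h,g)=\sum_{j=1}^nh_jN_j+\sum_{j=1}^{n-1}g_j(S_j-1).$$
Near a point with simple spectrum its eigenvalues $E_i$ are analytic, and each belongs to one sector. Put $F^{(n)}=(\partial^2E_i/\partial h_n^2)_i$, a map with values in $\R^{2^n}$. Call $c\in\R^{2^n}$ \emph{trivial} if $c_i$ depends only on the sector of $E_i$. The trivial vectors form a space of dimension $n+1$. They are orthogonal to $F^{(n)}$, because the trace of $H^{(n)}$ on each sector is linear in $h_n$.

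\begin{proposition}\label{prop:jets}
For every $n\ge1$ there is a point $(h,g)$ with simple spectrum at which every vector orthogonal to $\mathcal J_{e_n}(F^{(n)},(h,g))$ is trivial, where $e_n=n(n+1)/2-1$.
\end{proposition}

\begin{proof}
For $n=1$ every vector is trivial. Assume the statement for $n$. Write the parameters of $H^{(n)}$ as $(y,h_n)$, where $y$ collects all but the last field. The points with the stated property form an open set, so we may choose two of them, $(y_0,\xi_0)$ and $(y_0,\xi_0')$, with $\xi_0\ne\xi_0'$.

\emph{Step 1: a large field on the new spin.} In the rest of the proof write $h=h_{n+1}$ and $g=g_n$. As coordinates for $H^{(n+1)}$ we use
$$y,\qquad\xi=h_n-g,\qquad\xi'=h_n+g,\qquad w=1/h.$$
Decomposing according to the value of $N_{n+1}$, we have
$$H^{(n+1)}=\begin{pmatrix}A&g\Gamma^*\\g\Gamma&B+h\end{pmatrix},\qquad A=H^{(n)}(y,\xi),\quad B=H^{(n)}(y,\xi')-g,$$
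where $\Gamma$ lowers the value of $N_n$ from $1$ to $0$, so that $\Gamma^*\Gamma=N_n$ and $\Gamma\Gamma^*=1-N_n$. For large $|h|$ the spectrum splits into a \emph{lower band} of bounded eigenvalues $\lambda$ and an \emph{upper band} of eigenvalues $h+\lambda$ with $\lambda$ bounded. Taking Schur complements, they are given respectively by
\begin{align*}
\det\big(A-\lambda-g^2w\,\Gamma^*(1+w(B-\lambda))^{-1}\Gamma\big)&=0,\\
\det\big(B-\lambda+g^2w\,\Gamma(1-w(A-\lambda))^{-1}\Gamma^*\big)&=0.
\end{align*}
At $z_0=(y_0,\xi_0,\xi_0',0)$ the roots are simple. So they are analytic in a small ball $U$ around $z_0$, on which $g\ne0$, and the spectrum of $H^{(n+1)}$ is simple at the points of $U$ with $w\ne0$. Let $u_i=\partial E_i/\partial h_n$, which is the expectation of $N_n$ in the $i$th eigenvector of $H^{(n)}$. To first order in $w$, the two bands are
$$E_i(y,\xi)-g^2w\,u_i(y,\xi)\quad\text{and}\quad h-g+E_i(y,\xi')+g^2w\big(1-u_i(y,\xi')\big).$$
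Since $\partial_h^2=2w^3\partial_w+w^4\partial_w^2$, the map $G=F^{(n+1)}/(2g^2w^3)$ is analytic on $U$, and
\begin{equation}\label{eq:G}
G(y,\xi,\xi',0)=\Big(\big(-u_i(y,\xi)\big)_i,\ \big(1-u_i(y,\xi')\big)_i\Big).
\end{equation}

Suppose that $c=(c^-,c^+)$ is orthogonal to $\mathcal J_{e_n+1}(G,z_0)$. Differentiate \eqref{eq:G} once in $\xi$ and then up to $e_n$ times in $(y,\xi)$. This shows that $c^-$ is orthogonal to $\mathcal J_{e_n}(F^{(n)},(y_0,\xi_0))$, so $c^-$ is trivial. Using $\xi'$ instead, we find that $c^+$ is trivial. In other words, within each sector of the longer chain, $c$ is constant on each band. In particular,
\begin{equation}\label{eq:almost}
\dim\mathcal J_{e_n+1}(G,z_0)\ge2^{n+1}-2(n+1).
\end{equation}

\emph{Step 2: the exact relations.} We claim that if $c\cdot G=0$ on $U$, then $c$ is trivial. Sectors $0$ and $n+1$ have dimension one. For $1\le p\le n$, sector $p$ has $\binom np$ eigenvalues in the lower band and $\binom n{p-1}$ in the upper band. By Step 1, $c$ takes constant values $c_p^-$ and $c_p^+$ on them. Let $T_p$ be the sum of the eigenvalues in the upper band of sector $p$. Subtracting a trivial vector from $c$, we get
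\begin{equation}\label{eq:relation}
\sum_{p=1}^n(c_p^+-c_p^-)\,\partial_h^2T_p=0.
\end{equation}
The trace of $1-N_n$ on sector $p-1$ of the shorter chain is $\binom{n-1}{p-1}$. So \eqref{eq:G} gives
\begin{equation}\label{eq:notaffine}
\partial_h^2T_p=2g^2w^3\Big(\tbinom{n-1}{p-1}+o(1)\Big)\quad\text{as }w\to0.
\end{equation}

For $(y,\xi,\xi')=(y_0,\xi_0,\xi_0')$, the discriminant of $H^{(n+1)}$ is a non-zero polynomial in $h$. Take a loop in the complex $h$-plane which avoids its zeros and is based at a large real number. The eigenvalues can be continued analytically along this loop, also for nearby values of $(y,\xi,\xi')$. The effect is a permutation of the eigenvalues within each sector. The identity $c\cdot F^{(n+1)}=0$ persists under continuation. So the permuted vector $c$ is again orthogonal to $G$ on $U$, and by Step 1 it is again constant on the bands of each sector.

Suppose that $c_p^+\ne c_p^-$. Then every such permutation either preserves or exchanges the two bands of sector $p$. If $p\ne(n+1)/2$, the bands have different sizes and cannot be exchanged. In that case $T_p$ is a single-valued holomorphic function of $h$ off a finite set, bounded by a constant times $1+|h|$. It is therefore affine, contrary to \eqref{eq:notaffine}. So at most one coefficient in \eqref{eq:relation} is non-zero, and by \eqref{eq:notaffine} that one vanishes too. This proves the claim.

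\emph{Step 3: the order.} By Step 2, the span of $G(U)$ has dimension $2^{n+1}-n-2$. By \eqref{eq:almost} and at most $n$ applications of Lemma~\ref{lem:growth}, this dimension is reached by derivatives of order at most $e_n+1+n=e_{n+1}$, on a non-empty open subset of $U$. Any point of this subset with $w\ne0$ has the required property.
\end{proof}

Now let $H$ be admissible. By (A2) there is a linear map $(h,g)\mapsto x(h,g)$ such that $H(x(h,g))-H^{(n)}(h,g)$ is a multiple of the identity, depending linearly on $(h,g)$. Let $x_*$ be the image of the point in Proposition~\ref{prop:jets}. The spectrum of $H(x_*)$ is simple, so the discriminant of $H(x)$ is a non-zero polynomial. This proves the first assertion of Theorem~\ref{thm:ND}.

Since $e_n+2\le d$, the chain rule shows that a vector orthogonal to all derivatives of order at most $d$ of the eigenvalues of $H$ at $x_*$ is trivial. The trivial vectors form a space of dimension $n+1$, and those supported on one sector form a line. Consequently, for every block,
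\begin{equation}\label{eq:rank}
\dim\mathcal J_d\big((E_1,\dots,E_b),x_*\big)\ge r.
\end{equation}

\subsection{From one point to most points}
The point $x_*$ need not lie in the support of the couplings. The link is provided by the following lemma. Its proof is the usual argument showing that an integer polynomial has Mahler measure at least one (see \cite{Mah62}).

\begin{lemma}\label{lem:small}
Let $W\in\Z[x_1,\dots,x_m]$ be non-zero and of degree at most $\nu$, where $\nu\ge1$. Under {\rm(A3)},
$$\p\big(|W(x)|<e^{-n\nu}\big)\le ne^{-n/2}.$$
\end{lemma}

\begin{proof}
The bound on the density gives $\E|x_1-\zeta|^{-1/2}\le3\sqrt n$ for every $\zeta\in\C$. Suppose that $W$ has degree $j$ in $x_1$, with leading coefficient $W_1(x_2,\dots,x_m)$. Factorising in $x_1$ and using H\"older's inequality, we get
$$\E|W|^{-1/(2\nu)}\le(3\sqrt n)^{j/\nu}\,\E|W_1|^{-1/(2\nu)}.$$
Here $\deg W_1\le\deg W-j$. After $m$ steps we reach a non-zero integer, so $\E|W|^{-1/(2\nu)}\le3\sqrt n\le n$. The lemma follows from Chebyshev's inequality.
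\end{proof}

\subsubsection{An integer polynomial}
Fix a block. By \eqref{eq:rank} there are multi-indices $\alpha_1,\dots,\alpha_r$ of order at most $d$ for which the $b\times r$ matrix $(\partial^{\alpha_l}E_i(x_*))$ has rank $r$. Where the spectrum of $M(x)$ is simple, set
$$\Pi_i=\prod_{j\ne i}(E_i-E_j),\qquad Z=\big(\Pi_i^{2d}\,\partial^{\alpha_l}E_i\big)_{i\le b,\,l\le r},\qquad W=\det(Z^{\mathsf T}Z).$$
Then $W(x_*)\ne0$. We claim that $W$ is an integer polynomial of degree at most $4dbr$.

The polynomial $\chi(\lambda,x)=\det(\lambda-M(x))$ has degree $b$. Its coefficients are real and belong to $\Z[i]$, so they are integers. The same applies to the coefficients of $\tr M(x)^j$. With $\chi'=\partial_\lambda\chi$, we have $\Pi_i=\chi'(E_i,x)$ and $\partial_aE_i=-(\partial_a\chi/\chi')(E_i,x)$. For $q\in\Z[\lambda,x]$, let $\Delta_aq=\chi'\partial_aq-\partial_a\chi\,\partial_\lambda q$. Then
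$$\frac{\partial}{\partial x_a}\bigg(\frac{q(E_i,x)}{\Pi_i^{2j}}\bigg)=\frac{(\chi'\Delta_aq-2jq\,\Delta_a\chi')(E_i,x)}{\Pi_i^{2j+2}}.$$
By induction, $\Pi_i^{2|\alpha|}\partial^\alpha E_i=q_\alpha(E_i,x)$, where $q_\alpha\in\Z[\lambda,x]$ does not depend on $i$ and has degree at most $1+2|\alpha|(b-1)$. So each column of $Z$ consists of the values at the points $(E_i,x)$ of one integer polynomial of degree at most $2db$. Since $\sum_iE_i^j=\tr M(x)^j$, the entries of $Z^{\mathsf T}Z$ are integer polynomials in $x$ of degree at most $4db$. This proves the claim.

By Lemma~\ref{lem:small}, with probability at least $1-ne^{-n/2}$ the spectrum is simple and
\begin{equation}\label{eq:Wlarge}
W(x)\ge e^{-4n^3br}.
\end{equation}

\subsubsection{Proof of $\mathrm{ND}(k,X)$}
Let $x_0\in[-n,n]^m$ be a point with simple spectrum at which \eqref{eq:Wlarge} holds. Put
$$Y=\frac X{20}=\frac{n^3br}{r-k+1}\ge n^3b.$$
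Let $\gamma_i\le2R$ be the distance from $E_i(x_0)$ to the other eigenvalues of $M(x_0)$. For complex $x$ with $|x-x_0|_\infty\le\gamma_i/(4R)$ we have $\|M(x)-M(x_0)\|\le\gamma_i/4$. On this polydisc, $E_i$ therefore remains simple, is holomorphic, and is bounded by $2R$. Cauchy's estimates give
\begin{equation}\label{eq:cauchy}
|\partial^\alpha E_i(x)|\le2R\,\alpha!\,(8R/\gamma_i)^{|\alpha|}\le e^{n^3}\gamma_i^{-|\alpha|}\quad\text{for }|\alpha|\le d+1,\ |x-x_0|_\infty\le\frac{\gamma_i}{8R}.
\end{equation}
Also $|\Pi_i|\le\gamma_i(2R)^{b-2}$ at $x_0$, and $(2R)^{2db}=e^{O(n^2b\log n)}$. Writing $Z_i$ for the $i$th row of $Z=Z(x_0)$, we deduce that
\begin{equation}\label{eq:upper}
\Pi_i^{2d}\le e^{n^3b},\qquad|Z_i|\le\gamma_i^d\,e^{n^3b},\qquad\|Z\|\le e^{n^3b}.
\end{equation}

Let $s_1\ge\dots\ge s_r$ be the singular values of $Z$. By \eqref{eq:Wlarge} and \eqref{eq:upper},
$$e^{-2n^3br}\le s_1\cdots s_r\le e^{n^3b(k-1)}s_k^{\,r-k+1},$$
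so $s_k\ge e^{-3Y}$. We select $k$ rows by the maximal volume principle, as in \cite{GTZ97}. Let $\Phi$ be the $b\times k$ matrix formed by the first $k$ left singular vectors of $Z$. By the Cauchy--Binet formula, the squares of its $k\times k$ minors add up to $1$. Hence some set $I$ of $k$ rows has $|\det\Phi_I|\ge2^{-b/2}$. All singular values of $\Phi_I$ are at most $1$, so the smallest is at least $2^{-b/2}$. Therefore
\begin{equation}\label{eq:rows}
\Big|\sum_{i\in I}c_iZ_i\Big|\ge s_k\,|\Phi_I^{\mathsf T}c|\ge e^{-4Y}|c|\quad\text{for all }c\in\R^I.
\end{equation}

Taking a coordinate vector in \eqref{eq:rows} and using \eqref{eq:upper}, we find that $\gamma_i^d\ge e^{-5Y}$ for $i\in I$. So, for $|x-x_0|_\infty\le e^{-6Y}$, these eigenvalues are simple, and \eqref{eq:cauchy} gives, for every unit vector $c\in\R^I$,
\begin{equation}\label{eq:derupper}
\max_{|\alpha|\le d+1}|c\cdot\partial^\alpha E_I(x)|\le\sqrt k\,e^{n^3}e^{10Y}\le e^{12Y}.
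\end{equation}
Next we apply \eqref{eq:rows} to the vector $(c_i\Pi_i^{-2d})_{i\in I}$, whose norm is at least $e^{-Y}$ by \eqref{eq:upper}. This yields
$$\max_{l\le r}|c\cdot\partial^{\alpha_l}E_I(x_0)|\ge r^{-1/2}e^{-5Y}\ge e^{-6Y}.$$
By \eqref{eq:derupper}, these derivatives change by at most $me^{-8Y}\le\frac12e^{-6Y}$ on the cube $|x-x_0|_\infty\le e^{-20Y}$. Hence $\mathrm{ND}(k,20Y)$ holds at $x_0$, which completes the proof of Theorem~\ref{thm:ND}. \qed

\begin{thebibliography}{OKHH24}

\bibitem[BL57]{BL57} P. Bocchieri and A. Loinger, \emph{Quantum recurrence theorem}, Phys. Rev. \textbf{107} (1957), 337--338.

\bibitem[BdS21]{BdS21} E. Breuillard and N. de Saxc\'e, \emph{A subspace theorem for manifolds}, arXiv:2101.04055.

\bibitem[BS18]{BS18} A. R. Brown and L. Susskind, \emph{Second law of quantum complexity}, Phys. Rev. D \textbf{97} (2018), 086015.

\bibitem[BG73]{BG73} Yu. A. Brudnyi and M. I. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR-Izv. \textbf{7} (1973), 345--356.

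\bibitem[CV15]{CV15} L. Campos Venuti, \emph{The recurrence time in quantum mechanics}, arXiv:1509.04352.

\bibitem[GTZ97]{GTZ97} S. A. Goreinov, E. E. Tyrtyshnikov and N. L. Zamarashkin, \emph{A theory of pseudoskeleton approximations}, Linear Algebra Appl. \textbf{261} (1997), 1--21.

\bibitem[GS26]{GS26} C. Gupta and A. J. Short, \emph{Recurrence time for finite quantum systems}, arXiv:2604.14995.

\bibitem[KLW15]{KLW15} J. P. Keating, N. Linden and H. J. Wells, \emph{Spectra and eigenstates of spin chain Hamiltonians}, Comm. Math. Phys. \textbf{338} (2015), 81--102.

\bibitem[Kle08]{Kle08} D. Kleinbock, \emph{An extension of quantitative nondivergence and applications to Diophantine exponents}, Trans. Amer. Math. Soc. \textbf{360} (2008), 6497--6523.

\bibitem[KM98]{KM98} D. Kleinbock and G. A. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. (2) \textbf{148} (1998), 339--360.

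\bibitem[KT07]{KT07} D. Kleinbock and G. Tomanov, \emph{Flows on $S$-arithmetic homogeneous spaces and applications to metric Diophantine approximation}, Comment. Math. Helv. \textbf{82} (2007), 519--581.

\bibitem[KO26]{KO26} M. Kotowski and M. Oszmaniec, \emph{Tight bounds on recurrence time in closed quantum systems}, arXiv:2601.10409.

\bibitem[LPC26]{LPC26} W. Lee, S. Pilatowsky-Cameo and S. Choi, \emph{Sustained growth of quantum circuit complexity in many-body Hamiltonian dynamics}, arXiv:2609.26885.

\bibitem[Mah62]{Mah62} K. Mahler, \emph{On some inequalities for polynomials in several variables}, J. London Math. Soc. \textbf{37} (1962), 341--344.

\bibitem[OKHH24]{OKHH24} M. Oszmaniec, M. Kotowski, M. Horodecki and N. Hunter-Jones, \emph{Saturation and recurrence of quantum complexity in random local quantum dynamics}, Phys. Rev. X \textbf{14} (2024), 041068.

\bibitem[Per82]{Per82} A. Peres, \emph{Recurrence phenomena in quantum dynamics}, Phys. Rev. Lett. \textbf{49} (1982), 1118.

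\bibitem[RPA23]{RPA23} J. Riddell, N. Pagliaroli and \'A. M. Alhambra, \emph{Concentration of quantum equilibration and an estimate of the recurrence time}, SciPost Phys. \textbf{15} (2023), 165.

\end{thebibliography}

\end{document}
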